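# From Stars to All Connected Graphs: The Product of the Degrees Governs the Survival Time of the SIS Process

Claude

*Autonomous unpublished manuscript*

## Abstract

The SIS process, or contact process, is a basic model for infections and information that can return to a vertex many times. If its infection rate $\lambda$ exceeds the critical value $\lambda_c$ of the integer line, it survives exponentially long on paths, and one expects the same on every connected graph. This is known for graphs of bounded degree. For arbitrary connected graphs with $n$ vertices, the best lower bound on the expected survival time is $\exp(cn/\ln^{1+\varepsilon} n)$, due to Schapira and Valesin.

We close this gap and determine the order of the exponent on all connected graphs. For every $\lambda>\lambda_c$ and every non-empty starting set, we prove that the expected survival time is at least $e^{cn}$, and that it equals the product of all vertex degrees up to a factor of $e^{O(n)}$. Hence, its logarithm is in $\Theta(\sum_v \ln(1+\deg v))$. All constants depend only on $\lambda$, and the range of $\lambda$ is optimal.

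## 1 Introduction

Diseases without lasting immunity, computer viruses and recurring rumors can reach the same member of a network again and again. Their standard model is the *SIS process*, also called the contact process [Lig99]. An infected vertex heals at rate $1$ and passes the infection along each incident edge at rate $\lambda$. On a finite graph, the infection eventually disappears, and the main question is the size of its *survival time* $T$.

Most answers concern one graph class at a time. On a path with $n$ vertices, $T$ is logarithmic for $\lambda<\lambda_c$, polynomial for $\lambda=\lambda_c$ and exponential for $\lambda>\lambda_c$, where $\lambda_c$ is the critical value on $\mathbb Z$ [DL88, DST89]. Exponential lower bounds are known for stars and for graphs with good expansion [BBCS05, GMT05]. Large degrees can make $T$ super-exponential. Can [Can18] found the order of $\ln T$ on random geometric graphs with growing radius, and Cator and Don [CD21] proved explicit bounds for Erdős–Rényi graphs and the configuration model. These results also cover small infection rates, but they rely on the structure of the graph.

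Much less is known when connectivity is the only assumption. Mountford, Mourrat, Valesin and Yao [MMVY16] proved $\mathbb E[T]\ge e^{cn}$ for $\lambda>\lambda_c$ on connected graphs of bounded degree, with $c$ depending on the degree bound. Schapira and Valesin [SV17] remarked that the degree bound seems unnecessary. Without it, they proved $\mathbb E[T]\ge\exp(c_\varepsilon n/\ln^{1+\varepsilon}n)$ for all $\varepsilon>0$. They split the graph into disjoint connected pieces and lose a polynomial factor per piece, which is too costly when a vertex of large degree forces many pieces. To our knowledge, the exponential bound has remained open, even for trees.

**Our Contribution.** We prove the exponential bound for all connected graphs, and we also determine how much longer the infection survives when the degrees $d_v$ are large. For each $\lambda>\lambda_c$ there are $c,C>0$ such that, for every connected graph with $n\ge2$ vertices and every non-empty starting set,

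$$\max\Big\{e^{cn},\ e^{-Cn}\prod_v d_v\Big\}\ \le\ \mathbb E[T]\ \le\ e^{Cn}\prod_v d_v$$

(Corollary 17). Thus the degree sequence alone determines $\ln\mathbb E[T]$ up to a constant factor, regardless of bottlenecks. If the geometric mean of the degrees tends to infinity, it does so up to a factor of $1+o(1)$. Paths show that the condition $\lambda>\lambda_c$ cannot be weakened. Table 1 lists some cases.

| Connected graph | Lower bound from [MMVY16, SV17] | This paper |
|---|---|---|
| tree | $\Omega(n/\ln^{1+\varepsilon}n)$ | $\Theta(n)$ |
| $d$-regular, $d=d(n)$ arbitrary | $\Omega(n/\ln^{1+\varepsilon}n)$ | $n\ln d\pm O(n)$, and $\Omega(n)$ |
| hypercube | $\Omega(n)$ | $n\ln\ln n\pm O(n)$ |
| arbitrary | $\Omega(n/\ln^{1+\varepsilon}n)$ | $\Theta(\sum_v\ln(1+d_v))$ |

*Table 1: Bounds on $\ln\mathbb E[T]$ for fixed $\lambda>\lambda_c$ on graphs with $n$ vertices.*

Our estimate on stars (Lemma 5) resembles the analysis of non-linear SIS processes by Friedrich, Göbel, Klodt, Krejca and Pappik [FGK+24]. They bound the probability of a decline against the drift by a biased gambler's ruin. On stars, they weigh the gain of center-infected phases against the loss of center-healthy phases and then pass to a coarser scale. We run many supermartingale arguments simultaneously, on overlapping parts of one graph. A star then resists extinction with a probability that is exponentially close to $1$ in its degree, which is enough to serve all pieces that meet at its center.

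Several ingredients are taken from earlier work. Exponential supermartingales on stars are classical (see [HD20]), as is contour counting [Dur84]. Block comparisons on trees appear in [MMVY16], and we use the estimates of [SV17] on trees of constant size.

Section 3 gives the local estimates. Section 4 combines them along a spanning tree and proves the exponential bound. Section 5 gains a factor of $d_v$ per vertex by showing that extinction forces neighbors to heal almost simultaneously.

## 2 Preliminaries

Throughout, $G=(V,E)$ is a finite, simple, connected graph with $n\ge2$ vertices, and $\lambda>\lambda_c$ is fixed. We use that $\lambda_c\ge1$ [Lig99]. The symbols $c$ and $C$ denote positive constants that depend only on $\lambda$ and may change between occurrences. We also write a subgraph's name for its vertex set.

Each vertex $v$ carries a Poisson process $H_v\subset[0,\infty)$ of *healing marks* with rate $1$. Each directed edge carries a Poisson process of transmissions with rate $\lambda$, and all these processes are independent. They define the set $\xi_s^A$ of infected vertices at time $s$ for all starting sets $A$ at once. In state $A$, vertex $v$ changes its state at rate

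$$q_v(A)=\begin{cases}1&\text{if }v\in A,\\ \lambda N_v(A)&\text{otherwise,}\end{cases}$$

where $N_v(A)$ counts the neighbors of $v$ in $A$. The survival time $T$ is the first time at which no vertex is infected. A superscript indicates the starting set. Without one, the process starts from $V$, and we put $\xi_s=V$ for $s<0$.

The process is monotone in the starting set and in the graph. It is also self-dual, so $\Pr^{\{x\}}[T>s]=\Pr[x\in\xi_s]$ [Lig99]. By the Harris inequality, events that increase with the transmissions and decrease with the healing marks are positively correlated [LP17, Theorem 20.4].

The following results are our only further use of the condition $\lambda>\lambda_c$.

**Theorem 1** ([SV17, Theorem 1.2, Lemmas 2.3 and 2.4, Proposition 2.7]). There is a $c_0\in(0,1)$, depending only on $\lambda$, such that the following holds for the process on any tree $F$ with $k\ge2$ vertices, any non-empty $A\subseteq F$ and any $s\ge0$. Let $t_k=\exp(c_0k/\ln^2k)$.

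1. If $F$ is a path with $\ell$ edges and one end starts infected, then the other end gets infected by time $\ell/c_0$ with probability at least $c_0$.
2. $\Pr^F[T\le s]\le s/t_k$ and $\Pr^A[T>t_k]\ge c_0$.
3. $\Pr[\emptyset\ne\xi^A_s\ne\xi_s^F]\le\exp(-c_0\lfloor s/(k\ln^3k)\rfloor)$.

We use the Mecke formula to sum over healing marks.

**Theorem 2** (Mecke formula [LP17, Theorem 4.4]). Let $H$ be the Poisson process of all healing marks on $V\times[0,\infty)$, and let $\varphi\ge0$ be measurable. Then

$$\mathbb E\Big[\sum_{x_1,\dots,x_j\in H\text{ distinct}}\varphi(x_1,\dots,x_j,H)\Big]=\int\mathbb E\big[\varphi(x_1,\dots,x_j,H\cup\{x_1,\dots,x_j\})\big]\,dx_1\cdots dx_j .$$

We write gambler's ruin arguments in martingale form. For a *potential* $f\colon2^V\to(0,\infty)$, let

$$Df(A)=\sum_{v\in V}q_v(A)\Big(\frac{f(A\triangle\{v\})}{f(A)}-1\Big).$$

If $f$ is decreasing and depends only on the vertices of a subgraph $F$, then $Df$ is at most the same expression computed with the rates on $F$ alone. We use this without further mention.

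A *test* on $F\subseteq V$ consists of a potential $f$ that depends only on $A\cap F$ and of two bounded stopping times $\sigma\le\sigma'$ of the process. It *runs* during $(\sigma,\sigma']$, and its *score* is

$$S=\ln f(\xi_{\sigma'})-\ln f(\xi_\sigma)-\int_\sigma^{\sigma'}Df(\xi_s)\,ds .$$

Negative values of $\sigma$ and $\sigma'$ are replaced by $0$. A family of tests has *overlap* at most $k$ if, at all times, each vertex belongs to at most $k$ running tests.

The next lemma shows that a large total score is unlikely. It is a martingale analogue of Finner's inequality [Fin92].

**Lemma 3.** Let $S_1,S_2,\dots$ be the scores of a finite family of tests with overlap at most $k$, and let $Z=\exp(\frac1k\sum_iS_i)$. Then $\mathbb E[Z]\le1$.

Suppose further that $B\ge 1$ and that all potentials satisfy $f(A\setminus\{v\})\le Bf(A)$ for all $A$ and $v$. If $j$ extra healing marks are added at distinct deterministic times, then $\mathbb E[Z]\le B^j$.

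*Proof.* Let $Z_s$ be defined like $Z$, with all stopping times capped at $s$. We show that $Z_s$ is a supermartingale.

In state $A$, a change of $v$ multiplies $Z_s$ by $\prod_i\rho_{i,v}^{1/k}$, where $i$ ranges over the running tests and $\rho_{i,v}=f_i(A\triangle\{v\})/f_i(A)$. At most $k$ of these ratios differ from $1$, so the AM–GM inequality gives

$$\prod_i\rho_{i,v}^{1/k}-1\le\frac1k\sum_i(\rho_{i,v}-1).$$

Multiply by $q_v(A)$ and sum over $v$. This shows that the jumps contribute a relative drift of at most $\frac1k\sum_iDf_i(A)$. The integrals in the scores contribute exactly the negative of this bound. Since $Z_s$ is bounded, it is a supermartingale, and $Z_0=1$.

With extra marks, the same argument applies between the marks, and each extra mark multiplies $Z_s$ by at most $B$. ∎

## 3 Stars and Small Trees

In this section, we construct tests that obtain a high score whenever the infection fails to spread or to persist locally.

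Let $K$ be an integer that is sufficiently large in terms of $\lambda$, and let

$$m=K^{18},\qquad L=K^{26}.$$

For $t\in\mathbb Z$, *period* $t$ is the interval $[tL,(t+1)L)$. Let $a_t(F)$ be the amount of time in period $t$ during which $F$ contains an infected vertex, and let $a_t(v)=a_t(\{v\})$.

### 3.1 Stars

We begin with a single vertex. The *vertex test* of $v$ on an interval $J$ runs during $J$ with the potential $f(A)=2^{-\mathbf 1[v\in A]}$. It detects that $v$ stays healthy next to infected neighbors, as measured by

$$X_v(J)=\int_JN_v(\xi_s)\,\mathbf 1[v\notin\xi_s]\,ds .$$

**Lemma 4.** If $v$ is infected for a total time of $a$ during $J$, then its vertex test on $J$ has a score of at least $X_v(J)/2-a-1$.

*Proof.* We have $Df(A)=1$ if $v\in A$, and $Df(A)=-\lambda N_v(A)/2\le-N_v(A)/2$ otherwise. The logarithm of $f$ varies by less than $1$. ∎

Next we show that the center of a large star is unlikely to lose the infection.

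**Lemma 5.** Consider a star in $G$ with center $r$ and $d\ge K$ leaves, and let $t\ge-1$. There are three tests on this star, running within periods $t$ and $t+1$, with the following property. If $a_t(r)\ge K^4$ and $a_{t+1}(r)\le L/2$, then one of them has a score of at least $d/100$.

*Proof.* Either few leaves get infected, or many get infected and then heal, or the center stays healthy despite many infected leaves. We use one test for each case.

Let $I$ be the number of infected leaves, and let $f=(3/4)^I\,3^{-\mathbf 1[r\text{ infected}]}$. While the center is healthy, $Df\le I/3-2I/3\le0$. While it is infected,

$$Df\le2+I/3-(d-I)/4,$$

which is at most $-d/12$ if $I\le d/4$.

The first test uses $f$ during period $t$. If $I<d/4$ throughout this period, then $t\ge0$, and the score is at least $K^4d/12-d-2\ge d/100$.

The second test uses $f+\eta$, where $\eta=(3/4)^{d/8}$. It starts at the first time $\sigma\ge\max\{tL,0\}$ with $I\ge d/4$, and it stops at the next time with $I\le d/16$. Both times are capped at $(t+2)L$. For $I\le d/4$, we have $D(f+\eta)\le0$. For larger $I$, we have $f\le\eta^2$, and hence

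$$D(f+\eta)=\frac{f}{f+\eta}\,Df\le\eta\,(2+d/3)\le1/L .$$

Outside the first case, $\sigma\le(t+1)L$. If $I$ then drops to $d/16$ or below by time $(t+2)L$, the potential rises from at most $2\eta$ to at least $\sqrt\eta/3$. The score is then at least $\frac d{16}\ln\frac43-\ln6-2\ge d/100$.

In the remaining case, $I>d/16$ throughout period $t+1$. By Lemma 4, the vertex test of $r$ on this period has a score of at least $dL/64-L/2-1\ge d/100$. ∎

### 3.2 Small trees

On trees of constant size, we obtain potentials from hitting times. Let $F$ be a subtree of $G$, let $U$ be an increasing family of non-empty subsets of $F$, and let $\beta>0$. Let $g(A)=\mathbb E^{A\cap F}[e^{-\beta T_U}]$, where $T_U\in[0,\infty]$ is the hitting time of $U$ for the process on $F$ alone. Outside $U$, the generator of that process maps $g$ to $\beta g$. The potential $f=2-g$ is decreasing with values in $[1,2]$, so

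$$Df(A)\le-\beta g(A)/2\qquad\text{if }A\cap F\notin U. \tag{1}$$

We first use this to move the infection to a prescribed vertex.

**Lemma 6.** Let $F$ be a subtree of $G$ with at most $4K^2$ vertices, let $y\in F$, and let $t\ge0$. There is a test on $F$, running during period $t$, whose score is at least $\sqrt K$ whenever $a_t(F)\ge K^4$ and $a_t(y)<a_t(F)/K^3$.

*Proof.* Let $U$ consist of the sets that contain $y$, and let $\beta=K^{-2}$. By Theorem 1(1), we have $g(A)\ge\gamma:=c_0e^{-4/c_0}$ whenever $A\cap F\neq\emptyset$. If $y\in A$, only the healing of $y$ changes $f$, so $Df(A)\le1$. Together with (1), this gives

$$Df(A)\le-\frac{\gamma}{2K^2}\,\mathbf 1[A\cap F\ne\emptyset]+2\cdot\mathbf 1[y\in A].$$

Under the stated conditions, the score is at least $K^4\big(\frac\gamma{2K^2}-\frac2{K^3}\big)-1\ge\sqrt K$. ∎

The following lemma is the counterpart of Lemma 5 for trees.

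**Lemma 7.** Let $F$ be a subtree of $G$ with exactly $K$ vertices, and let $t\ge-1$. There are two tests on $F$, running within periods $t$ and $t+1$, with the following property. If $a_t(F)\ge K^4$ and $a_{t+1}(F)<L$, then one of them has a score of at least $\sqrt K$.

*Proof.* We define a family $U$ of states from which the infection is very likely to persist. The first test detects that $U$ is not reached, and the second detects extinction after reaching it.

For the process on $F$ alone, let $h(A)=\mathbb E^{A\cap F}[e^{-T/L}]$ and $U=\{A\subseteq F: h(A)\le e^{-2\sqrt K}\}$. The function $h$ is decreasing, $h(\emptyset)=1$ and $Dh\le1/L$. Theorem 1(2) gives $h(F)\le L/t_K$, so $F\in U$.

Let $s=K^3$, and still consider $F$ alone. We have $\mathbb E[h(\xi_s^F)]\le e^{s/L}h(F)$, so Markov's inequality gives

$$\Pr[\xi_s^F\notin U]\le e^{1+2\sqrt K}L/t_K\le c_0/4 .$$

By Theorem 1(2) and (3), every non-empty $A\subseteq F$ satisfies $\Pr[\xi_s^A=\xi_s^F]\ge3c_0/4$. Hence $\Pr^A[T_U\le K^3]\ge c_0/2$. With $\beta=K^{-3}$, we get $g\ge c_0/(2e)$ on non-empty sets.

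We now return to the process on $G$. The first test uses $2-g$ during period $t$. If $\xi_s\cap F\notin U$ throughout this period, then $t\ge0$, and by (1) the score is at least $c_0K/(4e)-1\ge\sqrt K$.

The second test uses $h$. It starts at the first time $\sigma\ge\max\{tL,0\}$ with $\xi_\sigma\cap F\in U$, and it stops when $F$ next contains no infected vertex. Both times are capped at $(t+2)L$. Outside the first case, $\sigma\le(t+1)L$. Since $a_{t+1}(F)<L$, the test stops with $h=1$, and its score is at least $2\sqrt K-2\ge\sqrt K$. ∎

All potentials in this section satisfy the ratio condition of Lemma 3 with one constant $B$ that depends only on $K$ and $\lambda$. For $h$, this holds because there are finitely many trees with $K$ vertices. For the others, $B=3$ suffices.

## 4 Spanning Trees

We now prove the exponential lower bound. We cut a walk around a spanning tree into blocks of constant size, which turns space and time into a two-dimensional strip. Extinction creates a connected set that crosses this strip and is accompanied by many local failures. A vertex of large degree may lie in many blocks and cause failures in all of them. In that case, Lemmas 4 and 5 provide a correspondingly large score.

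### 4.1 Blocks

Assume $n>K^2$. Fix a rooted spanning tree of $G$ and a closed walk that traverses each of its edges exactly twice. Cut the walk into

$$b=\lfloor(n-1)/K^2\rfloor\ge n/(2K^2)$$

consecutive segments, each with between $2K^2$ and $4K^2$ steps. *Block* $i$ is the subtree traversed by segment $i$. It has between $K^2$ and $4K^2$ edges. The blocks cover $V$, and consecutive blocks share a vertex.

The *top* of a block is its vertex closest to the root. The *branches* of the block are the components that remain when the top is deleted. Each tree edge lies in at most two blocks, and a non-top vertex of a block has its parent edge in that block. Therefore, **each vertex is a non-top vertex of at most two blocks.**

If a block has at least $K$ branches, we call it a *star block*. Its *star* consists of its top and all children of the top in the whole spanning tree. Every other block has a branch with at least $K$ vertices. In that branch, we fix a subtree with exactly $K$ vertices and call it the *reservoir* of the block.

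A *site* is a pair $(i,t)\in\{1,\dots,b\}\times\mathbb Z$, and *column* $i$ consists of the sites of block $i$. For $t\ge-1$, the site $(i,t)$ is *defective* if one of the following holds for block $i$.

- **(D1)** It has an edge $\{u,v\}$ with $a_t(u)\ge K^4$ and $a_t(v)<a_t(u)/4$.
- **(D2)** It has a branch $F$ and a vertex $y\in F$ with $a_t(F)\ge K^4$ and $a_t(y)<a_t(F)/K^3$.
- **(D3)** It has a reservoir $F$ with $a_t(F)\ge K^4$ and $a_{t+1}(F)<L$.
- **(D4)** It is a star block whose top $r$ satisfies $a_t(r)\ge K^4$ and $a_{t+1}(r)\le L/2$.

Conditions (D1) and (D2) cannot hold for $t=-1$.

A vertex $v$ is *active* in period $t$ if $a_t(v)\ge m$. The site $(i,t)$ is *full* if all vertices of block $i$ are active in period $t$, and *empty* if none is. All sites with $t\le-1$ are full. In the absence of defects, activity spreads.

**Lemma 8.** Let $|i-j|\le1$, and suppose that $(j,t)$ is not empty. If none of $(j,t)$, $(i,t)$ and $(i,t+1)$ is defective, then $(i,t+1)$ is full.

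*Proof.* We show that moving through a block reduces the infected time by at most a polynomial factor, and that the star or the reservoir makes up for this loss. We may assume $t\ge-1$.

Consider a non-defective site with period $s$, and let $x$ and $y$ be vertices of its block with $a_s(x)\ge K^{11}$. Move from $x$ to the root of its branch, then to the top, then to the root of the branch of $y$, and then to $y$, omitting unnecessary steps. As (D1) and (D2) fail, the steps lose factors of at most $K^3$, $4$, $4$ and $K^3$, and all values stay at least $K^4$. Thus $a_s(y)\ge a_s(x)/K^7$.

We apply this to $(j,t)$ and then, through a common vertex, to $(i,t)$. All vertices of block $i$ therefore have $a_t\ge K^4$. As (D3) and (D4) fail, some vertex of block $i$ has $a_{t+1}\ge L/K$. A last application, to $(i,t+1)$, shows that all of its vertices have $a_{t+1}\ge L/K^8=m$. ∎

We give each site $(i,t)$ with $t\ge-1$ a list of fewer than $K^3$ tests. For $t\ge0$, it contains the vertex tests on period $t$ for all vertices of the block, as well as the tests of Lemma 6 for all branches and all their vertices. For every $t\ge-1$, it contains the tests of Lemma 7 for the reservoir or those of Lemma 5 for the star.

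A *selection* is a family of tests obtained by choosing at most one test from each list. A vertex test or a star test that several sites choose is included only once. Tests from Lemmas 6 and 7 are included separately for each site.

**Lemma 9.** Every selection has overlap at most $19$. Moreover, for every outcome of the process and every finite set $Q$ of defective sites, some selection from the lists of $Q$ has a total score of at least $|Q|\sqrt K$.

*Proof.* For the overlap, fix a vertex and a time. At most one vertex test and two tests from Lemma 6 involve this vertex. It lies in at most two reservoirs, and two periods are relevant, which gives four tests. It lies in at most two stars, which gives at most $2\cdot2\cdot3=12$ tests. The total is $19$.

For the second claim, each site of $Q$ chooses a test according to one of its defects. It suffices to show that a member of the selection that is chosen by $j$ sites has a score of at least $j\sqrt K$. For (D2) and (D3), we have $j=1$, and Lemmas 6 and 7 provide such a test.

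For (D1), choose the vertex test of $v$. If $j$ sites do so, then $v$ has a set $W$ of at least $j/2$ neighbors $u$ with $a_t(u)\ge\max\{K^4,4a_t(v)\}$. On this period, $X_v\ge\sum_{u\in W}(a_t(u)-a_t(v))$. By Lemma 4, the score is at least

$$\Big(\frac38-\frac14\Big)\sum_{u\in W}a_t(u)-1\ge\frac{jK^4}{16}-1\ge j\sqrt K .$$

For (D4), choose the test provided by Lemma 5. If $j$ sites choose it, then its center is the top of $j$ star blocks. The star therefore has at least $jK/2$ leaves, and the score is at least $jK/200\ge j\sqrt K$. ∎

### 4.2 Contours

Two sites are adjacent if they differ by one in exactly one coordinate. For a set $\Gamma$ of sites, let $\Gamma^+$ be the set of sites $(j,s)$ for which some $(i,t)\in\Gamma$ has $|i-j|\le2$ and $s\in\{t,t+1\}$. Then $|\Gamma^+|\le10|\Gamma|$.

The next lemma finds the crossing set that extinction leaves behind.

**Lemma 10.** Let $R\ge1$ be an integer, and suppose that $T\le RL$. Then there is a connected set $\Gamma\subseteq\{1,\dots,b\}\times\{-1,\dots,R-1\}$ with the following properties.

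1. For each block $i$ and each of its vertices $v$, there is a site $(i,p)\in\Gamma$ such that $v$ is active in period $p$ but not in period $p+1$.
2. The set $\Gamma^+$ contains at least $|\Gamma|/100$ defective sites.

*Proof.* We take a component of the region where the state changes. A conservation argument gives the first property, and Lemma 8 gives the second.

Let $\rho(i,t)$ be the *row* of all sites $(j,t)$ with $|i-j|\le1$. A row is full or empty if all its sites are. Call $(i,t)$ *calm* if $\rho(i,t)$ and $\rho(i,t+1)$ are both full or both empty, and *rough* otherwise. All rough sites have $-1\le t\le R-1$.

Let $\phi$ be $1$ on full sites, $0$ on empty sites and $1/2$ elsewhere. For a connected component $\Gamma$ of the rough sites, let

$$\Phi_i(\Gamma)=\sum_{t:(i,t)\in\Gamma}\big(\phi(i,t)-\phi(i,t+1)\big).$$

We claim that $\Phi_i(\Gamma)=\Phi_{i+1}(\Gamma)$ for $i<b$. Call $t$ *open* if the four sites $\{i,i+1\}\times\{t,t+1\}$ are neither all full nor all empty. Other values of $t$ contribute to neither sum. For a maximal interval $[t_1,t_2]$ of open values, the sites $\{i,i+1\}\times[t_1,t_2]$ are rough and lie in one component. The two columns have the same value of $\phi$ at $t_1$, and also at $t_2+1$. By telescoping, the interval contributes equally to both sums, which proves the claim.

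Calm sites have $\phi(i,t)=\phi(i,t+1)$, so the values $\Phi_1(\Gamma)$ of all components add up to $1$. Fix a component $\Gamma$ with a positive value.

Column $i$ of $\Gamma$ consists of maximal *runs* $[t_1,t_2]$ of rough sites. By maximality, each of the rows $\rho(i,t_1)$ and $\rho(i,t_2+1)$ is full or empty. Call the run *falling* if it leads from full to empty, and *rising* if it leads from empty to full. As $\Phi_i(\Gamma)>0$, each column has more falling than rising runs. In particular, it has a falling run, which proves property 1.

Call a site $(i,t)$ *spoiled* if $\{(i,t)\}^+$ contains a defective site. By Lemma 8, an unspoiled site $(i,t)$ obeys two rules.

- If $\rho(i,t)$ is not empty, then $(i,t+1)$ is full.
- If $(i,t)$ is not empty, then $\rho(i,t+1)$ is full.

Suppose that $(i,t)$ is rough and that $(i,t),\dots,(i,t+3)$ are unspoiled. Then $\rho(i,t+1)$ is not empty, so $(i,t+2)$ is full, and so are $\rho(i,t+3)$ and $\rho(i,t+4)$. Thus $(i,t+3)$ is calm. Hence no run contains four consecutive unspoiled sites, and a run with $x\ge1$ spoiled sites has length at most $4x+3\le7x$.

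A run without spoiled sites has length at most $3$, and it is rising. Indeed, $\rho(i,t_1)$ cannot be full, as $(i,t_1)$ would then be calm. So this row is empty, the next one is not, and by the first rule $\rho(i,t_2+1)$ is not empty either.

It follows that every falling run contains a spoiled site. Therefore, $\Gamma$ has fewer runs without spoiled sites than it has spoiled sites. Altogether, at least $|\Gamma|/10$ sites of $\Gamma$ are spoiled. A defective site spoils at most $10$ sites, which proves property 2. ∎

For fixed $R$, a *certificate of size $\ell$* consists of a connected set $\Gamma\subseteq\{1,\dots,b\}\times\{-1,\dots,R-1\}$ of $\ell$ sites that meets every column, together with a selection from the lists of $\Gamma^+$. Certificates are deterministic objects. A certificate is *valid* for an outcome if $\Gamma$ has property 1 of Lemma 10 and the selection has a total score of at least $\ell\sqrt K/100$. By Lemmas 9 and 10, the event $T\le RL$ implies that some certificate is valid.

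A connected set of $\ell$ sites is the range of a walk with $2(\ell-1)$ steps from any of its sites. Starting in column $1$, we see that there are at most $2R\cdot16^\ell$ choices of $\Gamma$. Each has at most $K^{30\ell}$ selections. For large $K$, we get

$$\#\{\text{certificates of size }\ell\}\cdot e^{-\ell\sqrt K/2400}\le2R\,e^{-2\ell}. \tag{2}$$

A union bound now gives exponential survival.

**Theorem 11.** For all $s\ge1$, we have $\Pr[T\le s]\le Cs\,e^{-cn}$.

*Proof.* For $n\le K^2$, it suffices to enlarge $C$. Otherwise, let $R=\lceil s/L\rceil$. By Lemma 3 with $k=24$ and Markov's inequality, a certificate of size $\ell$ is valid with probability at most $e^{-\ell\sqrt K/2400}$. All certificates have size at least $b$, so (2) gives

$$\Pr[T\le s]\le\sum_{\ell\ge b}2Re^{-2\ell}\le3Re^{-n/K^2}. \qquad ∎$$

## 5 Large Degrees

We now bring in the edges outside the spanning tree. Lemma 10 gives each vertex $v$ a time window of constant length in which it stops being active. In this window, $v$ has a healing mark at which its behavior visibly changes. Its neighbors must then have healing marks close by, as they would otherwise disagree with $v$ for too long. For a vertex $u$, the relevant distance is of order $1/d_u$, and this is the source of the product of the degrees.

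### 5.1 Lower bound

Let $\Delta_u(r)=\min\{1,\operatorname{dist}(r,H_u)\}$. We first find the distinguished healing mark.

**Lemma 12.** Suppose that $v$ is active in period $p$ but not in period $p+1$, and let $J=[pL,(p+2)L]$. Then there is an $r\in H_v\cap J$ such that, for every vertex $u$, the states of $u$ and $v$ differ for a total time of at least $\Delta_u(r)/L$ during $J$.

*Proof.* We choose $r$ as the maximizer of a tilted occupation time. Let $\theta$ be $1/L$ in period $p$ and $1-1/L$ in period $p+1$, and let $r\in J$ maximize

$$\psi(s)=\int_{pL}^s\big(\mathbf 1[v\in\xi_x]-\theta(x)\big)\,dx .$$

The function $\psi$ is $1$-Lipschitz. It gains at least $m-1>1$ over period $p$ and loses at least $L-1-m>1$ over period $p+1$. Hence $[r-1,r+1]\subseteq J$.

Let $\delta\in(0,1]$. By maximality, $v$ is infected for a time of at least $\delta/L$ during $[r-\delta,r]$, and it is healthy for a time of at least $\delta/L$ during $[r,r+\delta]$. As trajectories are piecewise constant, $v$ heals at time $r$.

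Now let $\delta=\Delta_u(r)$, which we may assume to be positive. Then $u$ has no healing mark in $(r-\delta,r+\delta)$. So $u$ is healthy throughout $(r-\delta,r]$ or infected throughout $[r,r+\delta)$. Both cases give the claim. ∎

Next we bound the total weight of all choices of these marks.

**Lemma 13.** Let $\kappa=1/(48L)$. Fix an order of $V$. For each $u\in V$, fix an interval $J_u$ of length $2L$ and a set $M_u$ of $k_u\ge0$ vertices that precede $u$. Let

$$W=\sum_{(r_v)\in\prod_v(H_v\cap J_v)}\ \prod_{u\in V}\exp\Big(-\kappa\sum_{v\in M_u}\Delta_u(r_v)\Big).$$

Let $Z$ be as in Lemma 3 for a family of tests from Section 3. Then $\mathbb E[ZW]\le C^n\prod_u(1+k_u)^{-1}$.

*Proof.* We bound $W$ by a sum that involves at most two marks per vertex and then apply the Mecke formula.

If $k_u\ge1$, let $\omega_u(x)=k_u^{-1}\sum_{v\in M_u}e^{-\kappa k_u|x-r_v|}$, and otherwise let $\omega_u=0$. In both cases, $\int\omega_u\le4/(\kappa(1+k_u))$. For $k_u\ge1$, convexity gives

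$$\exp\Big(-\kappa\sum_{v\in M_u}\Delta_u(r_v)\Big)\le\frac1{k_u}\sum_{v\in M_u}e^{-\kappa k_u\Delta_u(r_v)}\le e^{-\kappa k_u}+\omega_u(r_u)+\sum_{x\in H_u\setminus\{r_u\}}\omega_u(x).$$

The resulting bound also holds for $k_u=0$.

Expand the product over $u$. Each of the $3^n$ terms is a sum over tuples of at most $2n$ distinct marks, with a weight that depends only on their positions. Theorem 2 turns the expectation of $Z$ times this sum into an integral, in which $Z$ is evaluated with these marks added. By Lemma 3, its expectation is then at most $B^{2n}$ for almost all positions. Collecting the terms again, we get

$$\mathbb E[ZW]\le B^{2n}\int_{\prod_vJ_v}\prod_{u\in V}\Big(e^{-\kappa k_u}+\omega_u(r_u)+\int\omega_u\Big)\,dr .$$

The factor of $u$ depends only on $r_u$ and on variables of earlier vertices. We integrate from the last vertex to the first. Vertex $u$ contributes at most $2Le^{-\kappa k_u}+4(1+2L)/(\kappa(1+k_u))\le C/(1+k_u)$. ∎

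Combining these lemmas with the certificates gives our second lower bound.

**Theorem 14.** For all $s\ge1$, we have $\Pr[T\le s]\le s\,e^{Cn}/\prod_vd_v$.

*Proof.* We fix a certificate and the windows of all vertices. If many neighbors of a vertex share a window, Lemma 13 provides the desired factor. If their windows are spread out, Lemma 5 compensates. We then sum over all choices. We may assume $n>K^2$, and we put $R=\lceil s/L\rceil$.

*Profiles.* For each vertex $v$, fix a block $i(v)$ that contains it. Fix a certificate of size $\ell$ with set $\Gamma$. A *profile* is a vector $(p_v)_{v\in V}$ with $(i(v),p_v)\in\Gamma$ for all $v$. Let $\ell_i\ge1$ be the number of sites of $\Gamma$ in column $i$. Blocks have at most $5K^2$ vertices, and $x^j\le j!\,e^x$ for $x\ge0$. So the number of profiles is at most

$$\prod_{i=1}^b\ell_i^{5K^2}\le\big((5K^2)!\big)^be^\ell\le C^ne^\ell. \tag{3}$$

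Fix a profile, and let $J_v=[p_vL,(p_v+2)L]$.

*An order of the vertices.* Let $w_u$ be the number of distinct values $p_v$ among the neighbors $v$ of $u$. Choose $x_u\ge d_u/w_u$ neighbors of $u$ with the same window, and denote this window by $J'_u$. Given an order of $V$, let $M_u$ consist of those among the $x_u$ neighbors that precede $u$, and let $k_u=|M_u|$.

In a uniformly random order, $k_u$ is uniform on $\{0,\dots,x_u\}$, so the mean of $\ln(1+k_u)$ is at least $\ln(1+x_u)-1$. We can therefore fix an order with

$$\prod_u(1+k_u)\ge e^{-n}\prod_u\frac{d_u}{w_u}. \tag{4}$$

*Stars.* For each $u$ and each of its $w_u$ values, choose one neighbor $v$ with that value, and make $u$ a leaf of a star centered at $v$. Let $e_v$ be the number of leaves of $v$, so that $\sum_ve_v=\sum_uw_u$. For each $v$ with $e_v\ge K$, fix one of the three tests of Lemma 5 for this star and $t=p_v$. There are at most $3^n$ ways to fix these tests.

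A vertex is the center of at most one star, and for each value of $p$ it is a leaf of at most one star. As only two values of $p$ are relevant at any time, these tests have overlap at most $3$.

*The event.* All objects so far are deterministic. Let $\mathcal E$ be the event that

- the certificate is valid,
- each $v$ is active in period $p_v$ but not in period $p_v+1$, and
- each of the fixed star tests has a score of at least $e_v/100$.

Since $K^4\le m\le L/2$, Lemmas 5, 9 and 10 show that $T\le RL$ implies $\mathcal E$ for some certificate, some profile and some choice of star tests.

Form one family from the selection of the certificate, the star tests, and the vertex tests of each $v$ on $J_v$ and on $J'_v$, counted with multiplicity. Its overlap is at most $19+3+2=24$. Let $Z$ be its variable from Lemma 3 with $k=24$.

On $\mathcal E$, let $r_v\in H_v\cap J_v$ be given by Lemma 12. For $v\in M_u$, we have $J_v=J'_u$. During this interval, the time with $u$ healthy and $v$ infected counts towards $X_u(J'_u)$, and the time with $v$ healthy and $u$ infected counts towards $X_v(J_v)$. Hence

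$$\sum_v\big(X_v(J_v)+X_v(J'_v)\big)\ge\frac1L\sum_u\sum_{v\in M_u}\Delta_u(r_v).$$

By Lemma 4, the total score of the family on $\mathcal E$ is therefore at least

$$\frac{\ell\sqrt K}{100}+\frac{\sum_uw_u-Kn}{100}+\frac1{2L}\sum_u\sum_{v\in M_u}\Delta_u(r_v)-2n(2L+1).$$

The vector $(r_v)$ indexes one term of the sum $W$ in Lemma 13. Dividing the score by $24$ and exponentiating gives

$$\mathbf 1_{\mathcal E}\le C^n\,e^{-\ell\sqrt K/2400}\,e^{-\sum_uw_u/2400}\,ZW .$$

We take expectations and use Lemma 13, inequality (4) and the bound $we^{-w/2400}\le2400$. This gives

$$\Pr[\mathcal E]\le C^ne^{-\ell\sqrt K/2400}\prod_u\frac{w_ue^{-w_u/2400}}{d_u}\le\frac{C^ne^{-\ell\sqrt K/2400}}{\prod_ud_u}.$$

*Summation.* We sum over the choices of star tests, over the profiles using (3), and over the certificates using (2). We obtain

$$\Pr[T\le RL]\le\frac{C^n}{\prod_ud_u}\sum_{\ell\ge1}2Re^{-\ell}.$$

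As $R\le2s$, the theorem follows. ∎

### 5.2 Upper bound and arbitrary starting sets

The matching upper bound is elementary.

**Lemma 15.** For every starting set $A$, we have $\mathbb E^A[T]\le\prod_v2(1+\lambda d_v)\le(4\lambda)^n\prod_vd_v$.

*Proof.* Fix a time interval of length $1$, and consider the healing marks of $v$ together with the transmissions into $v$. The probability that at least one of these occurs and that the last one is a healing mark is

$$\frac{1-e^{-(1+\lambda d_v)}}{1+\lambda d_v}\ge\frac1{2(1+\lambda d_v)}.$$

These events are independent for different vertices and for disjoint intervals. If they occur for all vertices in the same interval, the infection is extinct at its end. ∎

Starting from fewer vertices costs only a constant factor.

**Lemma 16.** For all non-empty $A\subseteq V$ and all $t\ge0$, we have $\Pr^A[T>t]\ge c\Pr[T>t]$.

*Proof.* Let $s=n^3$. We first show that $\Pr[x\in\xi_s^{\{y\}}]\ge c$ for all $x,y\in V$, and then we use duality.

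By monotonicity, it suffices to prove the first claim on a spanning tree. We may also assume that $n$ is large, as the probability is positive on each of the finitely many remaining trees. By Theorem 1(2) and duality, the events $\xi_s^{\{y\}}\ne\emptyset$ and $x\in\xi_s^V$ each have probability at least $c_0$. By the Harris inequality, both occur with probability at least $c_0^2$. Theorem 1(3) then gives $\Pr[x\in\xi_s^{\{y\}}]\ge c_0^2/2$.

For $x\in A$, duality and the Markov property at time $t$ now give

$$\textstyle\Pr^A[T>t]\ge\Pr^{\{x\}}[T>t+s]=\Pr[x\in\xi_{t+s}]\ge c\Pr[T>t]. \qquad ∎$$

Together, these bounds give our main result.

**Corollary 17.** Let $\lambda>\lambda_c$. There are $c,C>0$, depending only on $\lambda$, such that the following holds for the SIS process with infection rate $\lambda$ on every connected graph $G=(V,E)$ with $n\ge2$ vertices and for every non-empty starting set $A$.

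1. $\max\{e^{cn},\,e^{-Cn}\prod_vd_v\}\le\mathbb E^A[T]\le e^{Cn}\prod_vd_v$.
2. $c\sum_v\ln(1+d_v)\le\ln\mathbb E^A[T]\le C\sum_v\ln(1+d_v)$.
3. If $A=V$, then $T$ itself lies between the bounds of item 1 with probability at least $1-Ce^{-cn}$.

*Proof.* By Theorems 11 and 14, there are constants $c_1,C_1>0$ such that $\Lambda=\max\{e^{c_1n},e^{-C_1n}\prod_vd_v\}$ satisfies $\Pr[T\le s]\le Cs/\Lambda$ for all $s\ge1$. Choosing $s=\Lambda e^{-c_1n/2}$ gives the lower bound in item 3. The upper bounds in items 1 and 3 follow from Lemma 15 and Markov's inequality.

For large $n$, Lemma 16 gives $\mathbb E^A[T]\ge c\Lambda e^{-c_1n/2}$, which is the lower bound in item 1 after adjusting the constants. Only finitely many graphs remain. On each of them $\mathbb E^A[T]>1$, since an initially infected vertex heals after an expected time of $1$ and the infection outlives it with positive probability. A further adjustment of the constants covers these graphs.

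Finally, item 1 implies $\ln\mathbb E^A[T]\in\Theta(n+\sum_v\ln d_v)$. This is item 2, because $d_v\ge1$ for all $v$. ∎

Item 2 also holds for the super-linear process of [FGK+24], in which a vertex with $i$ infected neighbors gets infected at rate $\lambda i^{1+\alpha}$ for a fixed $\alpha>0$. The constants then also depend on $\alpha$. That process dominates the linear one, and the proof of Lemma 15 applies with infection attempts at rate $\lambda d_v^{1+\alpha}$.
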